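\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Nl}{\mathbf{N}\mathfrak{l}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Frob}{Frob}
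\DeclareMathOperator{\Ver}{Ver}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title[Local--global compatibility via the supersingular locus]{Local--global compatibility for Hilbert modular forms of low weight via the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Newton's theorem that the $p$-adic Galois representation of a Hilbert modular form of partial weight one has non-zero monodromy at the Steinberg places prime to $p$. Of the four hypotheses in that theorem, we need only that $p$ is unramified in the totally real field.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the monodromy of the Galois representations attached to Hilbert modular forms of partial weight one. We first fix notation and state what is known. Let $F$ be a totally real number field, $p$ a prime and $\iota:\overline{\Q}_p\cong\C$ an isomorphism. We write $G_K$ for the absolute Galois group of a field $K$. For a finite place $v\nmid p$ of $F$, the Hecke normalised local Langlands correspondence, transported to $\overline{\Q}_p$ by $\iota$, is written $\pi_v\mapsto\sigma^\iota(\pi_v)$. The Weil--Deligne representation of a $p$-adic representation $r$ of $G_{F_v}$ is written $WD(r)$.

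The following theorem combines work of Carayol \cite{Car}, Taylor \cite{Ta}, Blasius and Rogawski \cite{BR}, Rogawski and Tunnell \cite{RT} and Jarvis \cite{Jar}. For the irreducibility, see \cite[Proposition 3.1]{TaII}.

\begin{theorem}\label{known}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_F)$. Suppose that there are integers $w$ and $k_\tau\ge1$, all of the same parity, such that for each infinite place $\tau$ the factor $\pi_\tau$ is the holomorphic discrete series (or limit of discrete series) of weight $k_\tau$ and central character $t\mapsto t^{-w}$. Then there is a continuous irreducible representation $r_{p,\iota}(\pi):G_F\to\GL_2(\overline{\Q}_p)$ such that
\[WD(r_{p,\iota}(\pi)|_{G_{F_v}})^{ss}\cong\sigma^\iota(\pi_v)^{ss}\]
for every finite place $v\nmid p$.
\end{theorem}

The same works determine the monodromy operator at $v$, except when $\pi_v$ is special and some $k_\tau$ equals $1$. Newton \cite{New} treated this case under four hypotheses, which we recall below. We give a simpler proof of his theorem, in the following stronger form.

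\begin{theorem}\label{main}
Let $\pi$ be as in Theorem \ref{known} and let $v\nmid p$ be a finite place at which $\pi_v$ is special. If $p$ is unramified in $F$, then
\[WD(r_{p,\iota}(\pi)|_{G_{F_v}})^{F\text{-}ss}\cong\sigma^\iota(\pi_v).\]
\end{theorem}

\subsection{The hypotheses}
The main theorem of \cite{New} assumes that
\begin{enumerate}
\item $p$ is unramified in $F$;
\item $\pi$ is an unramified principal series at each place above $p$;
\item the two Satake parameters at each such place are distinct;
\item the reduction of $r_{p,\iota}(\pi)$ is irreducible.
\end{enumerate}
We make no use of (2), (3) or (4). In particular $\pi$ may be special above $p$, a case which \cite{New} singles out as apparently beyond its method. We do not remove (1), which supplies the smooth integral model and the partial Hasse invariants used in Section \ref{lefschetz}.

\subsection{Sketch of proof}
After a twist and a quadratic base change, $\pi_v$ is an unramified twist of Steinberg and every prime of $F$ above $p$ has \emph{even} residue degree. A vector of $\pi$ fixed by an Iwahori subgroup at $v$ gives a Hilbert cusp form $f$ which is new at $v$. Supposing that $r_{p,\iota}(\pi)$ is unramified at $v$, we show in two steps that $f$ is also old at $v$, which is absurd.

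One step shows that a fixed multiple of $f$ is old on every infinitesimal neighbourhood of the supersingular locus in characteristic $p$. The values of $f$ on a supersingular isogeny class form an automorphic form on a definite quaternion algebra, with torsion coefficients. This form is a cycle on the dual graph of a Shimura curve at $v$, and by the Picard--Lefschetz formula a cycle is killed by monodromy exactly when it is old.

The other step shows that a modular form on the formal neighbourhood of the supersingular locus is classical. When $F$ is quadratic and $p$ is inert, that locus is an ample divisor and this is a case of Grothendieck's Lefschetz theorem. In general, the evenness of the residue degrees lets us construct a finite map from the compactified Hilbert modular variety to a projective space under which the preimage of a line in characteristic $p$ is supersingular. The assertion then reduces to a computation with polynomials.

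Section \ref{notred} reduces the theorem to the statement that $f$ is old. Section \ref{lefschetz} proves the Lefschetz theorem, Section \ref{curves} lowers the level of quaternionic forms, and Section \ref{end} puts the two together.

\subsection{Other approaches}
The plan of lowering the level and then proving classicality is Newton's, and his is the only earlier proof that we know. He compares three constructions of an eigenvariety, one of them through Emerton's locally analytic Jacquet functor. He then applies a $p$-adic level raising theorem at an auxiliary Steinberg place, his $p$-adic form of Mazur's principle \cite{NewCC}, and Kassaei's theorem on analytic continuation and gluing \cite{Kas}. None of these is used here. We work at finite level, with no overconvergent forms and no Hecke operators at $p$. Apart from Theorem \ref{known} and base change, the main results we quote are the existence of the minimal compactification, the congruence relation and \v{C}erednik's uniformisation for Shimura curves, and an elementary theorem of Boston, Lenstra and Ribet. For ordinary $\pi$ there is also a conditional approach through modularity lifting, due to Luu \cite{Luu}.

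Several of our ingredients are adaptations of known ideas. Passing to quaternionic forms by evaluation at supersingular points is due to Serre \cite{Ser} modulo $p$ and to Howe \cite{Howe} $p$-adically. Section \ref{curves} is a variant of Mazur's principle and of Ribet's use of the monodromy pairing on Shimura curves \cite{Rib}; see \cite{Raj} for totally real fields. Cutting down a Shimura variety by lifts of generalised Hasse invariants is the method of Emerton, Reduzzi and Xiao \cite{ERX}, Boxer \cite{Box}, and Goldring and Koskivirta \cite{GK}, who use it to construct congruences. The slopes on the strata were computed by Goren and Oort \cite{GO}, and Lemma \ref{line} is an elementary instance of the Lefschetz theory of \cite{SGA2}. What we believe to be new is the observation that, in even residue degree, it suffices to lower the level near the supersingular locus.

\subsection{Examples}
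Moy and Specter \cite{MS} found forms of partial weight one over $\Q(\sqrt5)$ which are special at a finite place $v$. Theorem \ref{main} applies to them for every $p\ne5$ with $v\nmid p$.

\section{Notation and reductions}\label{notred}
Let $\pi$, $p$ and $v$ be as in Theorem \ref{main}. Twisting by a Hecke character of finite order, we may assume that $\pi_v$ is an unramified twist of Steinberg. By weak approximation there is a totally real quadratic extension $F'/F$ in which $v$ splits and every prime above $p$ is inert. The base change of $\pi$ to $F'$ \cite{Lan} is cuspidal, being special above $v$, and its Galois representation is $r_{p,\iota}(\pi)|_{G_{F'}}$ by the Chebotarev density theorem. Replacing $F$ by $F'$, we assume from now on that
\begin{itemize}
\item $\pi_v$ is an unramified twist of Steinberg;
\item $p$ is unramified in $F$ and every prime above $p$ has even residue degree.
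\end{itemize}
In particular $d=[F:\Q]$ is even. Put $\rho=r_{p,\iota}(\pi)$ and let $q$ be the norm of $v$.

By Theorem \ref{known}, $WD(\rho|_{G_{F_v}})^{ss}$ has the form $\chi\oplus\chi|\cdot|$ with $\chi$ unramified. Up to isomorphism, $\sigma^\iota(\pi_v)$ is the only Weil--Deligne representation with this semisimplification and non-zero monodromy. So Theorem \ref{main} amounts to the assertion that \emph{$\rho$ is ramified at $v$}.

Let $K_0$ and $K_1$ be the two conjugates of $\GL_2(\OO_{F_v})$ which contain the standard Iwahori subgroup $I=K_0\cap K_1$. Choose a non-zero vector $f\in\pi^\infty$ fixed by $I$. Away from $v$ it is fixed by the principal congruence subgroup of some level $\n p^r$, where $r\ge1$ and $\n$ is prime to $pv$ and divisible by an integer $N\ge3$. In $G=\GL_2(\A_F^{\infty,p})$ we consider the subgroups
\[U=U^vI,\qquad U_0=U^vK_0,\qquad U_1=U^vK_1,\]
where $U^v$ is the principal congruence subgroup of level $\n$ away from $pv$. For $i=0,1$ put $\tr_i=\sum_{x\in U_i/U}x$. Since $\pi_v^{K_i}=0$, we have
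\begin{equation}\label{new}\tr_0f=\tr_1f=0.\end{equation}

Let $\T$ be the polynomial ring over $\Z$ in the usual Hecke operators $T_\lf$ and $S_\lf$ for primes $\lf\nmid p\n v$. It acts on $f$ through a character $\theta$, which we view as $\overline{\Q}_p$-valued. A geometric Frobenius element $\Frob_\lf$ has characteristic polynomial $X^2-\theta(T_\lf)X+\Nl\,\theta(S_\lf)$ under $\rho$.

\begin{remark}\label{conv}
Other conventions, here or for the canonical models in Section \ref{curves}, twist $\rho$ by powers of $\det\rho$ and of the cyclotomic character. Both characters are unramified at $v$, so the choice does not affect the argument.
\end{remark}

Let $L_0\subset\overline{\Q}_p$ be a finite extension of $\Q_p$ which contains all conjugates of $F$ and over which $\rho$ is defined. Let $L$ be the completion of its maximal unramified extension, with ring of integers $\OO$, uniformiser $\varpi$ and residue field $\F=\overline{\F}_p$. Then $\theta$ takes values in $\OO$. We identify the set $\Sigma$ of infinite places of $F$ with $\Hom(\OO_F,\OO)=\Hom(\OO_F,\F)$ by means of $\iota$.

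\subsection{Hilbert modular varieties}
We use the following form of the moduli problem of \cite{Rap}; see \cite[\S2.1]{DKS}.

\begin{definition}
For $U'\in\{U,U_0,U_1\}$, let $\cM_{U'}$ classify triples $(A,\lambda,\eta U')$ over $\OO_{L_0}$-schemes $S$, up to prime-to-$p$ quasi-isogeny, where
\begin{itemize}
\item $A/S$ is an abelian scheme with an action of $\OO_F$, whose Lie algebra is locally free of rank one over $\OO_F\otimes\OO_S$;
\item $\lambda$ is an $\OO_F$-linear prime-to-$p$ quasi-polarisation of $A$;
\item $\eta U'$ is a monodromy-stable $U'$-orbit of $\A_F^{\infty,p}$-linear isomorphisms $\eta:(\A_F^{\infty,p})^2\to V^p(A)$ onto the rational prime-to-$p$ Tate module.
\end{itemize}
\end{definition}

The scheme $\cM_{U'}$ is a disjoint union of smooth quasi-projective schemes of relative dimension $d$, and the forgetful maps $\cM_U\to\cM_{U_i}$ are finite \'etale. The connected components of $\cM_{U'}(\C)$ are indexed by $(\A_F^{\infty,p})^\times/\det U'$. The group $\OO_{F,(p),+}^\times$ of totally positive elements which are units at $p$ acts by scaling $\lambda$, and has finitely many orbits on the components.

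The action of $\OO_F$ splits $H^1_{\mathrm{dR}}(A/S)$ into bundles $\cH_\tau$ of rank two, for $\tau\in\Sigma$, with Hodge lines $\omega_\tau\subset\cH_\tau$. For integers $l_\tau$ put
\[\cE_A=\bigotimes_{\tau\in\Sigma}\Bigl(\omega_\tau^{k_\tau}\otimes(\wedge^2\cH_\tau)^{l_\tau}\Bigr)\otimes\OO_{A[p^r]^2},\]
where the last factor is regarded as a finite locally free $\OO_S$-module. This is functorial for prime-to-$p$ quasi-isogenies, and defines a vector bundle $\cE$ on each $\cM_{U'}$.

The last factor records the level at $p$. In characteristic zero the $\OO_F/p^r$-bases of $A[p^r]$ form an open and closed subscheme of $A[p^r]^2$, so a Hilbert modular form of full level $p^r$ at $p$ extends by zero to a section of $\cE$. The usual dictionary (see for instance \cite[\S2]{TX}) therefore realises $f$ as a cuspidal section of $\cE$ on $\cM_{U,\C}$, for suitable $l_\tau$ with $k_\tau+2l_\tau$ independent of $\tau$. The action of $x\in G$ on $\pi^\infty$ corresponds to $\eta\mapsto\eta x$, and
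\begin{equation}\label{scale}
f(A,a\lambda,\eta U)=f(A,\lambda,\eta U)\qquad\text{for }a\in\OO_{F,(p),+}^\times.
\end{equation}
By \eqref{scale}, $f$ is determined by finitely many components. After enlarging $L_0$ and multiplying $f$ by a power of $p$, we may thus assume that $f$ is defined over $\OO_{L_0}$. By flatness, \eqref{new}, \eqref{scale} and the eigenvalue equations hold integrally. From now on we regard the $\cM_{U'}$ as schemes over $\OO$.

The rest of the paper is devoted to the following statement, in which we suppress the pullbacks to $\cM_U$.

\begin{proposition}\label{old}
Suppose that $\rho$ is unramified at $v$. Then there are sections $g_i\in H^0(\cM_{U_i},\cE)$, for $i=0,1$, such that $g_0+g_1$ is a non-zero multiple of $f$.
\end{proposition}

\begin{lemma}\label{suffices}
Theorem \ref{main} follows from Proposition \ref{old}.
\end{lemma}
\begin{proof}
If $\rho$ is unramified at $v$, we can solve $f=g_0+g_1$ over $L$. Applying an $L_0$-linear retraction $L\to L_0$ and then $\iota$, we can solve it over $\C$. Let $Y$ be a component of $\cM_U(\C)$ on which $f\ne0$. Since $\det U=\det U_i$, it is the full preimage of a component $Y_i$ of $\cM_{U_i}(\C)$. The polarisation and summation over $A[p^r]^2$ give a hermitian metric on $\cE$, and hence Petersson products. By \eqref{new},
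\[\langle f,f\rangle_Y=\langle f,g_0\rangle_Y+\langle f,g_1\rangle_Y=\langle\tr_0f,g_0\rangle_{Y_0}+\langle\tr_1f,g_1\rangle_{Y_1}=0.\]
The integrals converge because $f$ is cuspidal and the $g_i$ are holomorphic at the cusps, by Koecher's principle. This contradicts $f|_Y\neq0$.
\end{proof}

\section{Sections along the supersingular locus}\label{lefschetz}
In this section $\cM$ is any of $\cM_U$, $\cM_{U_0}$ and $\cM_{U_1}$. For $\tau\in\Sigma$ and $n\in\Z$ we write $\tau+n$ for the composite of $\tau:\OO_F\to\F$ with the $n$th power of Frobenius. By assumption, all orbits of $\tau\mapsto\tau+1$ have even length.

On $\cM_\F$ the Verschiebung gives surjections $\Ver:\cH_\tau\to\omega_{\tau-1}^p$. Their restrictions to the $\omega_\tau$ are the partial Hasse invariants
\[h_\tau\in H^0(\cM_\F,\omega_{\tau-1}^p\otimes\omega_\tau^{-1}).\]
On the zero locus of $h_\tau$, the map $\Ver$ induces an isomorphism $\cH_\tau/\omega_\tau\cong\omega_{\tau-1}^p$. As $\lambda$ identifies $\cH_\tau/\omega_\tau$ with $\omega_\tau^{-1}$, we obtain on that locus a nowhere vanishing section $b_\tau$ of $\omega_{\tau-1}^p\otimes\omega_\tau$.

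\begin{definition}
Let $Z\subset\cM_\F$ be the reduced closed subscheme on which at least $d-1$ of the $h_\tau$ vanish, and let $Z_n$ be its $n$th infinitesimal neighbourhood in $\cM$.
\end{definition}

The formation of $Z_n$ commutes with pullback along $\cM_U\to\cM_{U_i}$.

\begin{theorem}\label{lef}
\leavevmode
\begin{enumerate}
\item Every geometric point of $Z$ is supersingular.
\item The restriction map $H^0(\cM,\cE)\to\varprojlim_nH^0(Z_n,\cE)$ is bijective.
\end{enumerate}
\end{theorem}

We prove this one component at a time. Let $X$ be a connected component of $\cM$ and let $X^*$ be its minimal compactification; it can be obtained by normalising in $X$ the minimal compactification at principal level $N$. We use the following facts (\cite{Chai}, \cite[\S1.8]{KL}). The scheme $X^*$ is integral, normal, and flat and projective over $\OO$. It contains $X$ as an open subscheme whose complement is finite over $\OO$. A power of $\omega=\bigotimes_\tau\omega_\tau$ extends to an ample line bundle $\cL$ on $X^*$. Finally, a power of the Hasse invariant $\prod_\tau h_\tau$ extends to a section of a power of $\cL$ on $X^*_\F$ which does not vanish at any cusp.

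Let $\ell\subset\PP^d_\OO$ be the line in the special fibre given by $\varpi=x_0=\dots=x_{d-2}=0$.

\begin{lemma}\label{finite}
There is a finite surjective morphism $u:X^*\to\PP^d_\OO$ such that $u^{-1}(\ell)=Z\cap X$ as sets.
\end{lemma}
\begin{proof}
Put $Y_0=X^*_\F$. For $j\ge1$ let $Y_j\subset X_\F$ be the reduced subscheme on which at least $j$ of the $h_\tau$ vanish. It is closed in $X^*$, because the Hasse invariant does not vanish at the cusps. We claim that for $0\le j\le d$ some positive power of $\cL$ has a section $\bar s_j$ on $Y_j$ with zero set $Y_{j+1}$. For $j=0$ a power of the Hasse invariant will do.

Let $j\ge1$. Then $Y_j$ is the union, over the subsets $J\subset\Sigma$ of size $j$, of the reduced schemes $X_J\subset X_\F$ on which $h_\tau=0$ for all $\tau\in J$. Fix $J$, put $\epsilon_\tau=-1$ for $\tau\in J$ and $\epsilon_\tau=1$ otherwise, and set
\[a_\tau=\frac1p+\frac{\epsilon_{\tau-1}}{p^2}+\frac{\epsilon_{\tau-1}\epsilon_{\tau-2}}{p^3}+\cdots.\]
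The sequence of numerators is periodic and starts with $1$, so $a_\tau$ is rational and strictly positive, even for $p=2$. Moreover $pa_{\tau+1}-\epsilon_\tau a_\tau=1$. If $m\geq 1$ is a common denominator of the $a_\tau$, it follows that
\[s_J=\prod_{\tau\notin J}h_\tau^{ma_\tau}\prod_{\tau\in J}b_\tau^{ma_\tau}\]
is a section of $\omega^m$ on $X_J$. Its zero set is $X_J\cap Y_{j+1}$. This set contains the intersection of $X_J$ with the union of the other $X_{J'}$ with $|J'|=j$. A power of $s_J$ therefore vanishes on the scheme-theoretic intersection, and extends by zero to $Y_j$. Summing over $J$ suitable powers of these extensions gives $\bar s_j$.

Replace the $\bar s_j$ by powers, so that they are all sections of one sufficiently high power of $\cL$. By Serre vanishing they lift to sections $s_0,\dots,s_d$ on $X^*$. By induction, the common zero set of $\varpi,s_0,\dots,s_{j-1}$ is $Y_j$. Since $Y_{d+1}$ is empty and $X^*$ is proper over $\OO$, the $s_j$ have no common zero. They define $u=(s_0:\dots:s_d)$, which is finite because $u^*\OO(1)$ is ample, and surjective for reasons of dimension. Finally $u^{-1}(\ell)=Y_{d-1}=Z\cap X$, since $d\ge2$.
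\end{proof}

\begin{lemma}\label{line}
Let $\cF$ be a reflexive coherent sheaf on $\PP^d_\OO$ and let $\cJ_n$ be the ideal sheaf $(\varpi^n,x_0^n,\dots,x_{d-2}^n)$. Then $H^0(\cF)\to\varprojlim_nH^0(\cF/\cJ_n\cF)$ is bijective.
\end{lemma}
\begin{proof}
Dualising a presentation of $\cF^\vee$ exhibits $\cF$ as the kernel of a map between finite sums of line bundles $\OO(a)$. Both sides are left exact functors of a coherent sheaf, since completion along $\ell$ is exact. So we may assume that $\cF=\OO(a)$. Put
\[R_n=\OO[x_0,\dots,x_{d-2}]/(\varpi^n,x_0^n,\dots,x_{d-2}^n).\]
Using the two charts $x_{d-1}\ne0$ and $x_d\ne0$, we see that $H^0(\cF/\cJ_n\cF)$ is the part of degree $a$ of
\[R_n[x_{d-1}^{\pm1},x_d]\cap R_n[x_{d-1},x_d^{\pm1}]=R_n[x_{d-1},x_d].\]
For $n>a$ this is $H^0(\OO(a))/\varpi^n$. The lemma follows because $\OO$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef}]
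(1) Let $\DD=\bigoplus_\tau\DD_\tau$ be the contravariant Dieudonn\'e module at a geometric point of $Z$. Each $\DD_\tau$ has rank two, $\Ver\DD_{\tau+1}$ has colength one in $\DD_\tau$, and $\omega_\tau=\Ver\DD_{\tau+1}/p\DD_\tau$. If $h_\tau=0$ then $\Ver^2\DD_{\tau+1}\subset p\DD_{\tau-1}$, and comparing colengths gives equality. Consider an orbit in $\Sigma$, of length $2m$. At most one partial Hasse invariant is non-zero, so the orbit contains a $\tau$ with $h_{\tau+2n}=0$ for all $n$. Then $\Ver^{2m}\DD_{\tau+1}=p^m\DD_{\tau+1}$. Hence all slopes of $\DD$ equal $1/2$.

(2) On a normal integral noetherian scheme, a coherent sheaf is reflexive if and only if it is torsion-free and its local sections extend across closed subsets of codimension at least two \cite[Proposition 1.6]{Har}. Let $\cE^*$ be the double dual of a coherent extension of $\cE|_X$ to $X^*$. The boundary has codimension $d\ge2$, so $H^0(X^*,\cE^*)=H^0(X,\cE)$. The map $u$ of Lemma \ref{finite} preserves codimensions, so $\cF=u_*\cE^*$ is reflexive by the same criterion. The subschemes of $X^*$ defined by the ideals $\cJ_n\OO_{X^*}$ are cofinal with the $Z_n\cap X$. Lemma \ref{line} for $\cF$ is therefore the required statement for $X$.
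\end{proof}

\section{Shimura curves and level lowering}\label{curves}
Let $D$ be the quaternion algebra over $F$ ramified exactly at the infinite places; it exists because $d$ is even. Put $D_p=D\otimes\Q_p$, and fix a splitting of $D$ over $\A_F^{\infty,p}$, so that $(D\otimes_F\A_F^\infty)^\times=G\times D_p^\times$.

\begin{definition}
For an $\OO$-module $M$, let $\cA(M)$ be the module of functions
\[\varphi:D^\times\backslash(G\times D_p^\times)/U\longrightarrow M\]
which are right invariant under some compact open subgroup $U_p\subset D_p^\times$. Let $\cA_i(M)$ be the submodule of functions which are right invariant under $U_i$. We call $\varphi$ \emph{harmonic} if $\tr_0\varphi=\tr_1\varphi=0$.
\end{definition}

The ring $\T$ acts on these modules. In this section we prove the following result. The essential point is that $c$ depends neither on $M$ nor on the level at $p$.

\begin{theorem}\label{lower}
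Suppose that $\rho$ is unramified at $v$. There is a non-zero $c\in\OO$ with the following property. If $M$ is an $\OO$-module killed by a power of $p$, and $\varphi\in\cA(M)$ is a harmonic function on which $\T$ acts through $\theta$, then $c\varphi\in\cA_0(M)+\cA_1(M)$.
\end{theorem}

\subsection{The cohomology of a Shimura curve}
Let $B$ be a quaternion algebra over $F$ ramified exactly at $v$ and at all but one of the infinite places. We identify $B$ with $D$ at the finite places other than $v$. For a compact open subgroup $U_p\subset D_p^\times$, let $C/F$ be the Shimura curve of $B$ whose level is maximal at $v$ and equal to $U^vU_p$ away from $v$. Put $H=H^1_{\text{\'et}}(C_{\overline F},\Z_p)$. This is a finite free $\Z_p$-module with commuting actions of $G_F$ and $\T$. It is unramified at each $\lf\nmid p\n v$ and satisfies the congruence relation (\cite[\S10.3]{CarMauv}; see Remark \ref{conv})
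\begin{equation}\label{ES}\Frob_\lf^2-T_\lf\Frob_\lf+\Nl\,S_\lf=0.\end{equation}

We recall \v{C}erednik's theorem (\cite{Cer}, \cite[Theorem 5.3]{Var}; see also \cite[\S3]{Raj}). Over the completed maximal unramified extension of $F_v$, the rigid space of $C$ is
\begin{equation}\label{unif}
D^\times\backslash\bigl(\Omega\times\Z\times(D\otimes_F\A_F^{\infty,v})^\times/U^vU_p\bigr).
\end{equation}
Here $\Omega$ is Drinfeld's upper half plane for $F_v$, and $D^\times$ acts on $\Z$ through the valuation at $v$ of the reduced norm. The identification respects the Hecke action away from $v$. The Frobenius descent datum is the natural one on $\Omega$ combined with translation by $\pm1$ on $\Z$.

The group $D^\times$ acts in the same way with the Bruhat--Tits tree in place of $\Omega$, and its stabilisers there are central. Indeed, if $\delta$ fixes a vertex then $\delta/\bar\delta$ is an algebraic integer all of whose conjugates have absolute value one. It is thus a root of unity, and it is congruent to $1$ modulo $N$, so $\delta=\bar\delta$. Consequently \eqref{unif} has a regular semistable model whose special fibre has rational components. Its dual graph $\cG$ has edges and vertices
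\[D^\times\backslash(G\times D_p^\times)/UU_p\qquad\text{and}\qquad\coprod_{i=0,1}D^\times\backslash(G\times D_p^\times)/U_iU_p.\]
The ends of an edge are its two projections, and we orient it from $i=0$ to $i=1$. Then $H_1(\cG,\Z_p)\otimes M$ is the module of harmonic $M$-valued functions on the edges. Likewise $H^1(\cG,\Z_p)\otimes M$ is the module of all $M$-valued functions on the edges, modulo sums of a $U_0$-invariant and a $U_1$-invariant function. Let $\nu:H_1(\cG,\Z_p)\to H^1(\cG,\Z_p)$ send a harmonic function to its class.

The theory of vanishing cycles (\cite[Exp.~IX and XV]{SGA7}; see also \cite{Raj}) gives an exact sequence of free $\Z_p$-modules
\begin{equation}\label{vc}
0\longrightarrow H^1(\cG,\Z_p)\overset{\alpha}\longrightarrow H\overset{\beta}\longrightarrow H_1(\cG,\Z_p)(-1)\longrightarrow0,
\end{equation}
equivariant for $G_{F_v}$ and for the Hecke action away from $v$. Fix an element $t$ of the inertia group at $v$ which maps to a generator of the tame quotient $\Z_p(1)$, and use this generator to trivialise the Tate twist. The Picard--Lefschetz formula says that on $H$ we have
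\begin{equation}\label{PL}t-1=\pm\,\alpha\nu\beta.\end{equation}

\begin{lemma}\label{split}
There is a $\T$-equivariant $\Z_p$-linear map $s:H_1(\cG,\Z_p)\to H$ with $\beta s=q^2-1$.
\end{lemma}
\begin{proof}
Let $\Phi\in G_{F_v}$ be a geometric Frobenius element. Then $\Phi^2$ acts on $\cG$ through translation by $\pm2$ on $\Z$. An element of $F^\times\subset D^\times$ with valuation one at $v$ acts trivially on $\Omega$ and translates $\Z$ by $\pm2$. By \eqref{unif}, $\Phi^2$ therefore acts on $\cG$ in the same way as a central element $z$ of $(D\otimes_F\A_F^{\infty,v})^\times$. The operator $z^{-1}\Phi^2-1$ on $H$ commutes with $\T$. It is zero on the first term of \eqref{vc} and equals $q^2-1$ on the last. So it factors as $s\beta$, with $s$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Since $\rho$ is absolutely irreducible, the theorem of Boston, Lenstra and Ribet \cite[Theorem 1 and its proof]{BLR} says that the kernel of $\rho:L[G_F]\to M_2(L)$ is the two-sided ideal generated by the elements
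\[e_\gamma=\gamma^2-\tr\rho(\gamma)\,\gamma+\det\rho(\gamma),\qquad\gamma\in G_F.\]
By hypothesis $t-1$ lies in this kernel. Clearing denominators, we find a non-zero $c_0\in\OO$ such that $c_0(t-1)$ lies in the two-sided ideal of $\OO[G_F]$ generated by the $e_\gamma$. We take $c=(q^2-1)c_0$.

Let $M$ and $\varphi$ be as in the theorem, and choose $U_p$ fixing $\varphi$, so that $\varphi\in H_1(\cG,\Z_p)\otimes M$. Let $W\subset H\otimes_{\Z_p}M$ be the $\OO[G_F]$-submodule on which $\T$ acts through $\theta$. By \eqref{ES}, $e_\gamma$ kills $W$ whenever $\gamma$ is a Frobenius element at some $\lf\nmid p\n v$. Since $M$ is killed by a power of $p$, the action of $e_\gamma$ on $W$ is a locally constant function of $\gamma$. By the Chebotarev density theorem every $e_\gamma$ kills $W$, and hence so does $c_0(t-1)$.

Now $s(\varphi)\in W$ by Lemma \ref{split}, so \eqref{PL} gives
\[0=c_0(t-1)s(\varphi)=\pm\,\alpha\nu(c\varphi).\]
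The sequence \eqref{vc} splits over $\Z_p$, so $\alpha$ remains injective after tensoring with $M$. Thus $\nu(c\varphi)=0$, which is the assertion.
\end{proof}

The decomposition in Theorem \ref{lower} need not be unique, but one Hecke operator removes the ambiguity. Fix a prime $\lf\nmid p\n v$ and put $\Delta=T_\lf^2-(1+\Nl)^2S_\lf$. The next statement is the standard form of Ihara's lemma for definite quaternion algebras.

\begin{lemma}\label{ihara}
We have $\theta(\Delta)\ne0$, and $\Delta$ kills $\cA_0(M)\cap\cA_1(M)$ for every $M$.
\end{lemma}
\begin{proof}
If $a$ and $b$ are the roots of $X^2-\theta(T_\lf)X+\Nl\,\theta(S_\lf)$, then $\theta(\Delta)=(a-b\,\Nl)(a-b/\Nl)$. This is non-zero because the unramified representation $\pi_\lf$ is infinite-dimensional.

A function $\psi\in\cA_0(M)\cap\cA_1(M)$ is invariant under the group generated by $K_0$ and $K_1$, which contains $\SL_2(F_v)$. By strong approximation for the norm one group of $D$, the value $\psi(x)$ depends only on $\Nrd(x)$. Now $T_\lf^2$ is a sum of $(1+\Nl)^2$ right translations by elements whose determinant is the square of a fixed uniformiser at $\lf$, and $S_\lf$ is one such translation. So $\Delta\psi=0$.
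\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}
It remains to view $f$, near the supersingular locus, as a form on $D$. We write $\End^0_F(A)=\End_{\OO_F}(A)\otimes\Q$.

\begin{definition}
A \emph{test object} is a pair $(A,\lambda)$ as in the definition of $\cM_U$, over a connected affine $\OO$-scheme $S$ of finite type on which $p$ is nilpotent, such that $V^p(A)$ is constant and $\End^0_F(A)\cong D$.
\end{definition}

Over a connected base, $\End^0_F(A)$ embeds in the corresponding algebra of any fibre, which has dimension at most four over $F$. So the pullback of a test object to another connected affine scheme of finite type is a test object, with the same $V^p(A)$ and $\End^0_F(A)$. The following lemma is a weak form of the uniformisation theorem of Rapoport and Zink \cite{RZ}, which is easy to prove directly.

\begin{lemma}\label{cover}
At each of the levels $U$, $U_0$ and $U_1$, the scheme $Z_n$ has an \'etale cover by schemes over which the universal pair $(A,\lambda)$ is a test object.
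\end{lemma}
\begin{proof}
We use the fact that, over an algebraically closed field, a supersingular abelian variety is isogenous to a power of any supersingular elliptic curve \cite[Theorem 4.2]{Oort}. By Theorem \ref{lef}(1) this applies at all geometric points of $Z$.

Let $y\in Z(\F)$. Then $\End^0_F(A_y)$ is the centraliser of $F$ in $M_d(B_{p,\infty})$, where $B_{p,\infty}$ is the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. It is thus isomorphic to $B_{p,\infty}\otimes F$, which is $D$ because the local degrees above $p$ are even.

Let $S'$ be the spectrum of the henselisation of $\OO_{Z,y}$. The functor of homomorphisms $A_y\times S'\to A_{S'}$ is represented by a disjoint union of finite unramified $S'$-schemes. Since $S'$ is strictly henselian, its connected components are closed subschemes of $S'$, indexed by $\End(A_y)$. For a generic point $\xi$ of $S'$, the components containing $\xi$ form a subgroup of $\End(A_y)$ isomorphic to $\Hom((A_y)_{\bar\xi},A_{\bar\xi})$. Both groups have rank $4d^2$. Hence there is an integer $m\ge1$ whose component contains every $\xi$, and so equals the reduced scheme $S'$.

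We obtain a homomorphism $A_y\times S'\to A_{S'}$ which is multiplication by $m$ at $y$. By rigidity it is an $\OO_F$-linear isogeny. It spreads out to $S_{\mathrm{red}}$ for some connected affine \'etale neighbourhood $S$ of $y$ in $Z_n$. So $V^p(A)$ is constant on $S$, and $\End^0_F(A_{S_{\mathrm{red}}})\cong D$. As $p$ is nilpotent on $S$, every endomorphism over $S_{\mathrm{red}}$ lifts uniquely to $S$ after multiplication by a power of $p$ \cite[Lemma 1.1.3]{Katz}. Hence $\End^0_F(A_S)\cong D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{old}]
Let $(A,\lambda)$ be a test object over $S$. Put $M=H^0(S,\cE_A)$ and let $P$ be the set of $\A_F^{\infty,p}$-linear isomorphisms $\eta:(\A_F^{\infty,p})^2\to V^p(A)$. The group $D^\times\cong\End^0_F(A)^\times$ acts on $P$ on the left, and $G$ acts simply transitively on the right. By the Skolem--Noether theorem, a suitable base point identifies $P$ with $G$ compatibly with both actions. Since $D^\times$ is dense in $D_p^\times$, for every compact open subgroup $U_p\subset D_p^\times$ we then have
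\[(D^\times\cap U_p)\backslash P=D^\times\backslash(G\times D_p^\times)/U_p.\]
So $\cA(M)$ is the module of functions $P/U\to M$ which are left invariant under $D^\times\cap U_p$ for some $U_p$, and similarly for $\cA_i(M)$. These modules of functions on $P$, and the action of $\T$ on them, depend neither on the base point nor on the isomorphism $D\cong\End^0_F(A)$.

Consider the function
\[\varphi:P/U\to M,\qquad\varphi(\eta)=f(A,\lambda,\eta U).\]
We check that $\varphi\in\cA(M)$. Choose $m\ge r$ with $p^m=0$ on $S$, and put $U_p=1+p^m\End_{\OO_F}(A)\otimes\Z_p$. An element $\delta\in D^\times\cap U_p$ is a prime-to-$p$ quasi-isogeny of $A$. It acts trivially on $H^1_{\mathrm{dR}}(A/S)$ and on $A[p^r]$, and hence on $\cE_A$. It multiplies the $F$-bilinear Weil pairing on $V^p(A)$ by its determinant $\Nrd(\delta)\in\OO_{F,(p),+}^\times$, so it is an isomorphism
\[(A,\Nrd(\delta)\lambda,\eta U)\longrightarrow(A,\lambda,\delta\eta U).\]
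By \eqref{scale} we get $\varphi(\delta\eta)=\varphi(\eta)$, as required.

The function $\varphi$ is harmonic by \eqref{new}, and $\T$ acts on it through $\theta$. Theorem \ref{lower} gives $c\varphi=\psi_0+\psi_1$ with $\psi_i\in\cA_i(M)$. We define
\[\hat g_i(A,\lambda,\eta U_i)=(\Delta\psi_i)(\eta)\in H^0(S,\cE_A).\]
Two choices of $\psi_i$ differ by an element of $\cA_0(M)\cap\cA_1(M)$, so by Lemma \ref{ihara} this value is independent of the choice. An isomorphism or a base change of test objects carries a decomposition of $c\varphi$ to a decomposition of the new $c\varphi$. The rule $\hat g_i$ is therefore compatible with isomorphisms and with base change. By construction,
\begin{equation}\label{sum}
\hat g_0(A,\lambda,\eta U_0)+\hat g_1(A,\lambda,\eta U_1)=c\,\theta(\Delta)f(A,\lambda,\eta U).
\end{equation}

Now evaluate $\hat g_i$ on the cover of $Z_n\subset\cM_{U_i}$ given by Lemma \ref{cover}. The overlaps are again covered by test objects, so the resulting sections agree there and descend to a section of $\cE$ on $Z_n$. For the same reason these sections are compatible as $n$ varies. By Theorem \ref{lef}(2) they are the restrictions of a section $g_i\in H^0(\cM_{U_i},\cE)$.

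By \eqref{sum} and Lemma \ref{cover} at level $U$, the identity
\[g_0+g_1=c\,\theta(\Delta)f\]
holds on every $Z_n\subset\cM_U$. By the injectivity in Theorem \ref{lef}(2) it holds on $\cM_U$. Finally $c\,\theta(\Delta)\ne0$ by Lemma \ref{ihara}.
\end{proof}

Together with Lemma \ref{suffices}, this proves Theorem \ref{main}.

\end{document}
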